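\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\tW}{\widetilde{\cal W}}
\newcommand{\cMp}{{\cal M}_p}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\CoTan}{\operatorname{CoTan}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Value functions in the Wasserstein spaces:\\ comparison and uniqueness}
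\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Kim proved that the value function of an action integral on the $p$-Wasserstein space, $1<p<\infty$, solves a Hamilton-Jacobi equation in the viscosity sense of Gangbo, Nguyen and Tudorascu. They asked whether such solutions obey a comparison principle. We show that they do if the subsolution is continuous, and that they do not if it is only upper semicontinuous. It follows that the equation characterizes the value function, on a time interval of optimal length. The main step is a weak density theorem for superdifferentials. It identifies this notion of solution with that of the lifted equation in $L^p$ for a class of weakly lower semicontinuous, not necessarily convex, Hamiltonians. For Hamiltonians $F(\|\nabla_\mu\cU\|)$, we prove that Lipschitz solutions are unique exactly when $F$ is monotone.
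\end{abstract}

\section{Introduction}
Let $p\in(1,\infty)$ and $1/p+1/q=1$. Under standard hypotheses on $g,V\in C(\R^d)$, the classical value function
$$
u(x,t)=\inf\left\{g(\gamma(0))+\int_0^t\left(\frac1p|\dot\gamma(s)|^p-V(\gamma(s))\right)ds:\ \gamma(t)=x\right\}
$$
is a viscosity solution of $\partial_tu+\frac1q|\nabla u|^q+V=0$ with $u(\cdot,0)=g$, and it is the only one. This paper concerns the second of these two facts when points of $\R^d$ are replaced by probability measures.

Write $\cMp$ for the Borel probability measures on $\R^d$ with finite $p$-th moment, equipped with the Wasserstein metric $W_p$. This is a complete geodesic space \cite{AGS}. The couplings of $\mu$ and $\nu$ form the set $\Gamma(\mu,\nu)$, and the optimal ones form $\Gamma_0(\mu,\nu)$. A path $\sigma$ belongs to $AC_p([s,t],\cMp)$ if it is absolutely continuous and its metric derivative $\|\dot\sigma\|$ is in $L^p(s,t)$. Given $\cG,\cV\in C(\cMp)$, the action of such a path is
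$$
\cA(\sigma):=\int_s^t\left(\frac1p\|\dot\sigma(\tau)\|^p-\cV(\sigma(\tau))\right)d\tau,
$$
and the \emph{generalized value function} is
\begin{equation}\label{Value}
\cU(\mu,t):=\inf\left\{\cG(\sigma(0))+\cA(\sigma):\ \sigma\in AC_p([0,t],\cMp),\ \sigma(t)=\mu\right\}.
\end{equation}
The corresponding Hamilton-Jacobi equation (HJE) reads
\begin{equation}\label{HJE}
\partial_t\cU+\frac1q\|\nabla_\mu\cU\|^q_{L^q(\mu)}+\cV(\mu)=0 .
\end{equation}
Viscosity solutions will always be understood as in \cite[Definition 5.1]{HK}, which goes back to Gangbo, Nguyen and Tudorascu \cite{GNT} and is recalled in Definition \ref{ViscDefn}. Its distinctive feature is that sub- and supergradients at $\mu$ are \emph{maps} in $L^q(\mu)$.

We fix $\varrho\in\cMp$, put $r(\mu):=W_p(\mu,\varrho)$, and assume that there are $\alpha,b,\beta\ge0$ with
\begin{equation}\label{Growth}
\cV\le\alpha r^p+\beta,\qquad \cG\ge-\frac bp\,r^p-\beta .
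\end{equation}
A function $\cW$ is \emph{$p$-bounded below} on $\cMp\times(0,T)$ if for each $T'\in(0,T)$ there is $C$ such that $\cW(\mu,t)\ge-C(1+r(\mu)^p)$ for $\mu\in\cMp$ and $0<t\le T'$. Let $T^*$ be the supremum of the $T$ for which $\cU$ has this property, and set
$$
T_0:=\int_b^\infty\frac{dz}{p\alpha+(p-1)z^q}\in(0,\infty].
$$

\begin{thm}\label{thm1}
Assume $\cG,\cV\in C(\cMp)$ satisfy \eqref{Growth}, and let $T\in(0,\infty]$.\\
(i) $T^*\ge T_0$, and this bound cannot be improved. The function $\cU$ is continuous on $\cMp\times[0,T^*)$, and it is a locally Lipschitz viscosity solution of \eqref{HJE} on $\cMp\times(0,T^*)$.\\
(ii) If $\cW$ is a continuous viscosity subsolution of \eqref{HJE} on $\cMp\times(0,T)$ and $\limsup_{t\to0^+}\cW(\mu,t)\le\cG(\mu)$ for each $\mu$, then $\cW\le\cU$.\\
(iii) If $\cW$ is a lower semicontinuous viscosity supersolution of \eqref{HJE} on $\cMp\times(0,T)$ that is $p$-bounded below, and $\liminf_{(\nu,t)\to(\mu,0^+)}\cW(\nu,t)\ge\cG(\mu)$ for each $\mu$, then $\cW\ge\cU$.\\
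(iv) Let $\cW$ be a continuous viscosity solution of \eqref{HJE} on $\cMp\times(0,T)$ with $\lim_{t\to0^+}\cW(\mu,t)=\cG(\mu)$ for each $\mu$. Suppose either that $\cW$ is $p$-bounded below, or that $\cV\ge-C(1+r^p)$ for some $C$. Then $T\le T^*$ and $\cW=\cU$.
\end{thm}

The main theorem of Hynd and Kim \cite[Theorem 1.1]{HK} assumes that $\cG$ is Lipschitz. It states that, up to a time determined by a Poincar\'e inequality, $\cU$ is a continuous viscosity solution that attains $\cG$ pointwise. Comparison is left there as an open problem. Parts (ii) and (iii) provide a comparison principle, and (iv) is a converse of their theorem. When $|\cV|\le C(1+r^p)$, this converse needs no growth or uniform continuity assumption on the solution. If $\cG$ is Lipschitz, every $b>0$ is admissible in \eqref{Growth} for a suitable $\beta$, so that
\begin{equation}\label{SharpT}
T^*\ge(p\alpha)^{-1/p}\,\frac{\pi/q}{(p-1)^{1/q}\sin(\pi/q)} .
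\end{equation}
For $\alpha=1/p$, this is the blow-up time of the power potential example in \cite[Section 3]{HK}.

Comparison principles are known for equations like \eqref{HJE} when the notion of solution is changed. Ambrosio and Feng \cite{AF} and Gangbo and \'{S}wi\k{e}ch \cite{GS} use metric slopes. Bertucci \cite{B} and Ceccherini Silberstein and Tonon \cite{CT} use supergradients that are \emph{plans}. Bertucci and Lions \cite{BL2} recently proved comparison in the latter framework for unbounded solutions of stationary convex equations, for every $p\in(1,\infty)$. Testing with plans amounts to lifting the equation to a space of random variables, where the theory of Crandall and Lions \cite{CL} applies. It imposes more inequalities than testing with maps, so these results do not apply to the subsolutions in Theorem \ref{thm1}.

The works closest to ours are those of Gangbo and Tudorascu \cite{GT}, Jimenez, Marigonda and Quincampoix \cite{JMQ}, and Jimenez \cite{J}, which relate maps to the lifting for $p=2$. Doubling variables with maps requires the Hamiltonian to take nearly the same value at the two barycentric projections of an optimal plan. This is true for Bellman Hamiltonians with regular, bounded dynamics, but it fails for \eqref{HJE}. Indeed, if one marginal is the Dirac mass at the mean of the other, one projection vanishes and the other need not. One can instead compose the lifted Hamiltonian with a projection, in the spirit of \cite{GT}, but for \eqref{HJE} the result is discontinuous.

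We overcome this by proving that, for any continuous function, every supergradient of the lift is approximated weakly by map supergradients at nearby points (Theorem \ref{Density}). We are not aware of an earlier result of this kind, even for $p=2$. Its consequences go well beyond \eqref{HJE}. Let $L^p:=L^p(\Omega;\R^d)$, where $\Omega=(0,1)$ carries Lebesgue measure. The \emph{lift} of $\cW$ is $\tW(X,t):=\cW(\law X,t)$. Suppose that $H:L^p\times L^q\times(0,T)\to\R$ depends on $(X,Z)$ only through their joint law, and that
\begin{equation}\label{WLSC}
H(X,Z,t)\le\liminf_{n\to\infty}H(X_n,Z_n,t_n)\quad\text{whenever }X_n\to X,\ Z_n\rightharpoonup Z,\ t_n\to t .
\end{equation}
We call $H$ \emph{coercive} if $H(X_n,Z_n,t_n)\to\infty$ whenever $(X_n,t_n)$ converges in $L^p\times(0,T)$ and $\|Z_n\|_q\to\infty$. Consider the equation
\begin{equation}\label{GenHJE}
\partial_t\cW+H\big(X,\nabla_\mu\cW(X),t\big)=0,\qquad \mu=\law X .
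\end{equation}

\begin{thm}\label{thm2}
Assume \eqref{WLSC}.\\
(i) A lower semicontinuous $\cW$ is a viscosity supersolution of \eqref{GenHJE} if and only if $\tW$ is a supersolution in the sense of Crandall and Lions.\\
(ii) The same equivalence holds for continuous subsolutions, provided $H$ is coercive or $\cW$ is locally Lipschitz.\\
(iii) Suppose $H$ is uniformly continuous on $\{\|Z\|_q\le R\}$ for each $R$. If $\cW_1$ and $\cW_2$ are Lipschitz on $\cMp\times[0,T)$, are respectively a viscosity subsolution and supersolution of \eqref{GenHJE}, and satisfy $\cW_1\le\cW_2$ at $t=0$, then $\cW_1\le\cW_2$.
\end{thm}

Condition \eqref{WLSC} holds for $\E\,h(X,Z)$ when $h\ge0$ is continuous and convex in its second variable \cite{I}. It also holds for any continuous function of $\E Z$, and it is preserved by sums, minima and continuous nondecreasing functions. In particular, $H$ need not be convex. Our last theorem shows that neither the continuity of the subsolution nor a structure condition on $H$ can be dispensed with.

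\begin{thm}\label{thm3}
Let $d\ge1$, $p\in(1,\infty)$ and $T\in(0,\infty]$.\\
(i) There is a Lipschitz $\cG$ such that \eqref{HJE} with $\cV=0$ has an upper semicontinuous viscosity subsolution that attains $\cG$ uniformly and is not below $\cU$.\\
(ii) Let $F\in C([0,\infty))$. The equation
\begin{equation}\label{FEq}
\partial_t\cW+F\big(\|\nabla_\mu\cW\|_{L^q(\mu)}\big)=0
\end{equation}
has at most one Lipschitz viscosity solution on $\cMp\times[0,T)$ for every initial condition if and only if $F$ is monotone.
\end{thm}

Part (ii) has no counterpart in $\R^d$ or for the lifted equation, where Lipschitz solutions are unique for every continuous $F$.

Section \ref{PropSec} collects estimates on $\cU$ and the facts we need about differentials. The examples behind the sharpness statements are in Section \ref{Examples}. Section \ref{DensitySec} contains the density theorem and the proofs of Theorems \ref{thm2} and \ref{thm3}. Theorem \ref{thm1} is proved in Section \ref{HJSec}.

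\section{Basic properties}\label{PropSec}
We begin with two estimates on the action. Let $\vartheta$ solve $\dot\vartheta=p\alpha+(p-1)\vartheta^q$ with $\vartheta(0)=b$. It exists on $[0,T_0)$, and it blows up at $T_0$ if $T_0<\infty$.

\begin{lem}\label{LowerLem}
For $t<T_0$, we have $\cU(\mu,t)\ge-\frac1p\vartheta(t)r(\mu)^p-\beta(1+t)$. In particular, $T^*\ge T_0$.
\end{lem}
\begin{proof}
Let $\sigma$ be admissible in \eqref{Value} and put $R:=r\circ\sigma$, so that $|\dot R|\le\|\dot\sigma\|$. By Young's inequality,
\begin{equation}\label{Calib}
\frac{d}{ds}\frac{\vartheta R^p}{p}=\Big(\alpha+\frac{\vartheta^q}q\Big)R^p+\vartheta R^{p-1}\dot R\ge\alpha R^p-\frac1p\|\dot\sigma\|^p .
\end{equation}
Now integrate over $[0,t]$ and use \eqref{Growth}.
\end{proof}

\begin{lem}\label{EnergyLem}
For each $C\ge0$ there are $h_0\in(0,1]$ and $C_1$ such that
$$
\int_s^t\left(\frac1{2p}\|\dot\sigma\|^p+|\cV(\sigma)|\right)d\tau\le\cA(\sigma)-C\big(1+r(\sigma(s))^p\big)+C_1\big(1+r(\sigma(t))^p\big)
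$$
whenever $\sigma\in AC_p([s,t],\cMp)$ and $t-s\le h_0$.
\end{lem}
\begin{proof}
Put $k:=\int_s^t\|\dot\sigma\|^p$. The left side equals $\cA(\sigma)-k/(2p)+2\int_s^t\cV^+(\sigma)$. H\"older's inequality gives $r(\sigma(\tau))^p\le2^{p-1}(r(\sigma(t))^p+h_0^{p-1}k)$ on $[s,t]$. Hence
$$
2\int_s^t\cV^+(\sigma)\,d\tau+Cr(\sigma(s))^p\le(2\alpha+C)2^{p-1}\big(r(\sigma(t))^p+h_0^{p-1}k\big)+2\beta ,
$$
and it suffices to have $(2\alpha+C)(2h_0)^{p-1}\le1/(2p)$.
\end{proof}

Splitting and concatenating paths gives the dynamic programming principle
\begin{equation}\label{DPP}
\cU(\mu,t)=\inf\left\{\cU(\sigma(s),s)+\cA(\sigma):\ \sigma\in AC_p([s,t],\cMp),\ \sigma(t)=\mu\right\},\qquad0\le s\le t .
\end{equation}
Constant paths show that $\cU(\mu,t)\le\cG(\mu)-t\cV(\mu)$. The next statement has a well-known finite dimensional analog; see for instance \cite{DF}.

\begin{prop}\label{ContProp}
$\cU$ is continuous on $\cMp\times[0,T^*)$ and locally Lipschitz on $\cMp\times(0,T^*)$.
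\end{prop}
\begin{proof}
Fix $\mu_0$ and $0<t_0<T'<T^*$. Choose $C$ with $\cU\ge-C(1+r^p)$ on $\cMp\times[0,T']$, let $h_0$ be as in Lemma \ref{EnergyLem}, and put $h:=\min\{h_0,t_0/2,T'-t_0\}$. Let $B$ be a ball around $\mu_0$ on which $\cG$ and $\cV$ are bounded. Suppose $\mu\in B$ and $t,t'$ are within $h/4$ of $t_0$. By Lemma \ref{EnergyLem}, every path that comes within $1$ of the infimum in \eqref{DPP}, with $s=t-h$, satisfies $\int(\|\dot\sigma\|^p+|\cV(\sigma)|)\le C_2$, where $C_2$ is independent of $\mu$ and $t$. Reparametrized linearly on $[t-h,t']$, this path has action
$$
\frac{\lambda^{1-p}}p\int_{t-h}^t\|\dot\sigma\|^pd\tau-\lambda\int_{t-h}^t\cV(\sigma)\,d\tau,\qquad\lambda:=1+\frac{t'-t}h\in\left[\frac12,\frac32\right].
$$
Therefore $\cU(\mu,t')\le\cU(\mu,t)+C_3|t'-t|$. If $\mu$ and $\nu$ are close to $\mu_0$ and $\ell:=W_p(\mu,\nu)$, a unit speed geodesic in \eqref{DPP} gives $\cU(\mu,t+\ell)\le\cU(\nu,t)+\ell(1/p+\sup_B|\cV|)$. These two bounds yield the local Lipschitz property.

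Now let $(\nu,t)\to(\mu,0^+)$. Constant paths give $\limsup\cU(\nu,t)\le\cG(\mu)$. By Lemma \ref{EnergyLem}, paths that come within $t$ of the infimum in \eqref{Value} have $\int\|\dot\sigma\|^p$ bounded, so they stay within $O(t^{1/q})$ of $\nu$. Thus $\cU(\nu,t)\ge\cG(\sigma(0))-\int_0^t\cV(\sigma)-t\to\cG(\mu)$.
\end{proof}

We turn to differentials. Let $\CoTan_\mu$ be the closure of $\{\nabla\psi:\psi\in C_c^\infty(\R^d)\}$ in $L^q(\mu)$.

\begin{defn}\label{ViscDefn}
Let $\cW$ be finite at $(\mu,t)$. The set $\partial^+\cW(\mu,t)$ consists of all $(\xi,a)\in\CoTan_\mu\times\R$ such that
$$
\cW(\nu,s)\le\cW(\mu,t)+\inf_{\pi\in\Gamma_0(\mu,\nu)}\iint\xi(x)\cdot(y-x)\,d\pi+a(s-t)+o\big(W_p(\mu,\nu)+|s-t|\big),
$$
and $\partial^-\cW:=-\partial^+(-\cW)$. A real valued, upper semicontinuous $\cW$ is a \emph{viscosity subsolution} of \eqref{GenHJE} if $a+H(X,\xi(X),t)\le0$ whenever $t\in(0,T)$ and $(\xi,a)\in\partial^+\cW(\law X,t)$. A real valued, lower semicontinuous $\cW$ is a \emph{viscosity supersolution} if the opposite inequality holds on $\partial^-\cW$. A \emph{viscosity solution} is both. Equation \eqref{HJE} is the case $H=\frac1q\|Z\|_q^q+\cV(\law X)$.
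\end{defn}

We write $\langle Z,X\rangle:=\E[Z\cdot X]$, and $D^\pm$ for the Fr\'echet super- and subdifferentials of functions on a Banach space. The lift $\tW$ is a subsolution in the sense of Crandall and Lions if $a+H(X,Z,t)\le0$ for all $(Z,a)\in D^+\tW(X,t)$, and similarly for supersolutions. The function $\frac1p\|X\|_p^p$ is Fr\'echet differentiable. Its derivative is $j(X):=|X|^{p-2}X$, and $\|j(X)\|_q=\|X\|_p^{p-1}$.

Three standard facts will be used. In the last two, $f$ is a lower semicontinuous function from a reflexive Banach space to $(-\infty,\infty]$, not identically $\infty$.
\begin{itemize}
\item[(R)] Let $X$ be a random vector on $\Omega$, and let $\lambda$ be a probability measure on $\R^n\times\R^m$ with first marginal $\law X$. For each $\eps>0$ there is $(X',Y')$ with law $\lambda$ and $|X'-X|\le\eps$ almost surely. To see this, partition $\R^n$ into Borel sets $B_i$ of diameter at most $\eps$, and realize $\lambda(\,\cdot\,|B_i\times\R^m)$ on each non-null event $\{X\in B_i\}$.
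\item[(V)] If $f$ is bounded below and $\eps>0$, there are $u$ and $u^*\in D^-f(u)$ with $f(u)<\inf f+\eps$ and $\|u^*\|<\eps$. See \cite{BP} and \cite[Theorem 2.28]{M}.
\item[(M)] If $f$ is finite at two points $u\ne v$, there are $u_n$ converging to a point of the segment $[u,v]$, and $u_n^*\in D^-f(u_n)$, with $\liminf\langle u_n^*,v-u\rangle\ge f(v)-f(u)$. See \cite{Z} and \cite[Theorem 3.49]{M}.
\end{itemize}

For $p=2$, the following lemma is essentially contained in \cite{GT}; see also \cite{JMQ}.

\begin{lem}\label{LiftLem}
Let $\cW$ take values in $[-\infty,\infty)$ and be finite at $(\mu,t)$, and let $\law X=\mu$.\\
(i) If $(\xi,a)\in\partial^+\cW(\mu,t)$, then $(\xi(X),a)\in D^+\tW(X,t)$.\\
(ii) If $(Z,a)\in D^+\tW(X,t)$ and $\xi(X)=\E[Z|X]$, then $(\xi,a)\in\partial^+\cW(\mu,t)$.
\end{lem}
\begin{proof}
For a coupling $\pi$, put $\|\pi\|:=(\iint|x-y|^pd\pi)^{1/p}$.

$(i)$ Given $\eps>0$, choose $\psi\in C_c^\infty(\R^d)$ with $\|\xi-\nabla\psi\|_{L^q(\mu)}\le\eps$, and let $m:=\min\{p,2\}$. Since $|\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)|\le C_\psi|x-y|^m$, every $\pi\in\Gamma(\mu,\nu)$ satisfies
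$$
\left|\iint\xi(x)\cdot(y-x)\,d\pi-\int\psi\,d(\nu-\mu)\right|\le\eps\|\pi\|+C_\psi\|\pi\|^m .
$$
Take $\nu=\law Y$, and apply this both to $\law(X,Y)$ and to an optimal coupling. The two pairings with $\xi$ differ by $o(\|Y-X\|_p)$, which proves $(i)$.

$(ii)$ Let $\pi\in\Gamma(\mu,\nu)$. Glue $\law(X,Z)$ and $\pi$ so that $z$ and $y$ are conditionally independent given $x$. By (R), there are $(X_n,Z_n,Y_n)$ with this law such that $(X_n,Z_n)\to(X,Z)$ uniformly. Then $\|Y_n-X\|_p\to\|\pi\|$ and $\langle Z,Y_n-X\rangle\to\iint\xi(x)\cdot(y-x)\,d\pi$. As $\tW(Y_n,s)=\cW(\nu,s)$, we obtain, uniformly in $\pi$,
\begin{equation}\label{AllPlans}
\cW(\nu,s)\le\cW(\mu,t)+\iint\xi(x)\cdot(y-x)\,d\pi+a(s-t)+o(\|\pi\|+|s-t|).
\end{equation}

It remains to show that $\xi\in\CoTan_\mu$. Let $w\in L^p(\mu;\R^d)$ annihilate $\CoTan_\mu$. Then the constant path $\mu$ solves the continuity equation with velocity $w$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a probability measure $\eta$ on solutions $\gamma$ of $\dot\gamma=w(\gamma)$ under which each $\gamma(s)$, $0\le s\le1$, has law $\mu$. Approximating $w$ in $L^p(\mu)$ by bounded continuous maps, we see that $w(\gamma(s))\to w(\gamma(0))$ in $L^p(\eta)$ as $s\to0$. So the law $\pi_h\in\Gamma(\mu,\mu)$ of $(\gamma(0),\gamma(h))$ satisfies
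$$
\|\pi_h\|\le h\|w\|_{L^p(\mu)},\qquad\iint\xi(x)\cdot(y-x)\,d\pi_h=h\int\xi\cdot w\,d\mu+o(h).
$$
Now \eqref{AllPlans}, with $(\nu,s)=(\mu,t)$, gives $\int\xi\cdot w\,d\mu\ge0$. The same holds for $-w$, and we conclude by the Hahn-Banach theorem.
\end{proof}

We record three consequences. First, $\partial^+\cW_1+\partial^+\cW_2\subset\partial^+(\cW_1+\cW_2)$. Second, a function whose lift is a subsolution or supersolution is itself one, whatever $H$ may be. Third, if $\law(X,Y)\in\Gamma_0(\mu,\nu)$ and $\zeta(X)=\E[j(X-Y)|X]$, then
\begin{equation}\label{DistSuper}
(\zeta,0)\in\partial^+\Big(\frac1pW_p^p(\cdot,\nu)\Big)(\mu,t),
\end{equation}
because $\frac1p\|\cdot-Y\|_p^p$ touches the lift of this function from above at $X$.

\section{Examples}\label{Examples}
\begin{ex}\label{TimeEx}
Let $\varrho=\delta_0$, $\cV=\alpha r^p$ and $\cG=-\frac bpr^p$. Given $\mu=\law X$ and $t<T_0$, consider the path
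$$
\sigma(s):=\law\left(\exp\Big(\int_s^t\vartheta^{q-1}d\tau\Big)X\right).
$$
Along it, $\|\dot\sigma\|=-\dot R=\vartheta^{q-1}R$, so equality holds in \eqref{Calib}. Hence $\cU(\mu,t)=-\frac1p\vartheta(t)r(\mu)^p$ and $T^*=T_0$. The case $b=0$, $\alpha=1/p$ appears in \cite[Section 3]{HK}.
\end{ex}

The other two examples exploit the fact that a map cannot split a Dirac mass.

\begin{ex}\label{USCEx}
Let $\cV=0$ and $\cG(\mu):=-\inf_{x\in\R^d}W_p(\mu,\delta_x)$, which is $1$-Lipschitz. Define
$$
\cW(\mu,t):=\begin{cases}0&\text{if $\mu$ is a Dirac mass},\\ \cG(\mu)-t/q&\text{otherwise}.\end{cases}
$$
The Dirac masses form a closed set and $\cW\le0$, so $\cW$ is upper semicontinuous. Also, $|\cW-\cG|\le t/q$.

Let $(\xi,a)\in\partial^+\cW(\mu,t)$. If $\mu$ is not a Dirac mass, then $a=-1/q$, and $\|\xi\|_{L^q(\mu)}\le1$ by Lemma \ref{LiftLem}$(i)$. If $\mu=\delta_x$, testing with the points $(\delta_y,s)$ gives $\xi(x)=0$ and $a=0$. Thus $\cW$ is a viscosity subsolution of \eqref{HJE}.

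On the other hand, let $|e|=1$ and $\nu:=\frac12(\delta_{te}+\delta_{-te})$. Then $-\cG(\nu)=W_p(\nu,\delta_0)=t$, and the geodesic from $\nu$ to $\delta_0$ gives
$$
\cU(\delta_0,t)\le-t+\frac tp<0=\cW(\delta_0,t).
$$
\end{ex}

\begin{ex}\label{FEx}
Suppose $F\in C([0,\infty))$ is not monotone. We construct two Lipschitz solutions of \eqref{FEq} with the same initial values. Replacing $(\cW,F)$ by $(-\cW,-F)$ if necessary, we may assume there are $0\le\lambda_1<\lambda_2<\lambda_3$ with $F(\lambda_2)>\max\{F(\lambda_1),F(\lambda_3)\}$. After decreasing $\lambda_3$, we may also assume
$$
F(\lambda_1)\le F(\lambda_3)<F(\lambda_2).
$$
Fix $m\in\R^d$ with $|m|=\lambda_1$, and let $K:=\{Z\in L^q:\E Z=m,\ \|Z\|_q\le\lambda_3\}$. For $(X,t)\in L^p\times\R$, set
$$
g(X):=\min_{Z\in K}\langle Z,X\rangle,\qquad\tW_1(X,t):=g(X)-tF(\lambda_3),
$$
$$
\tW_2(X,t):=\inf_{Z\in K}\big\{\langle Z,X\rangle-tF(\|Z\|_q)\big\}.
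$$
The last expression is Hopf's formula \cite{BE}. Both $\tW_1$ and $\tW_2$ are concave and Lipschitz, and both equal $g$ at $t=0$. By (R), they depend on $X$ only through its law, so they are the lifts of Lipschitz functions $\cW_1$ and $\cW_2$. Since $K$ contains an element of norm $\lambda_2$,
$$
\cW_2(\delta_0,t)\le-tF(\lambda_2)<\cW_1(\delta_0,t),\qquad t>0 .
$$

To check that both are solutions, we make three observations.
\begin{itemize}
\item[(a)] If $g-\langle Z,\cdot\rangle$ is bounded above, then $Z\in K$. This follows from homogeneity and the Hahn-Banach theorem. In particular, each $Z\in D^+g(X)$ is a minimizer in the definition of $g(X)$.
\item[(b)] If $X$ is not constant, every such minimizer has norm $\lambda_3$. Otherwise we could add to it a small $Y$ with $\E Y=0$ and $\langle Y,X\rangle<0$.
\item[(c)] Let $u$ be a real valued infimum of continuous linear functionals, and let $v^*\in D^-u(v)$. If $v_n^*$ are among these functionals and $\langle v_n^*,v\rangle\le u(v)+\eps_n^2$ with $\eps_n\downarrow0$, then $v_n^*\to v^*$ in norm. Indeed, $\langle v^*-v_n^*,h\rangle\le\eps_n^2+o(\eps_n)$ uniformly for $\|h\|=\eps_n$.
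\end{itemize}

Consider $\cW_2$ first. By (c), each $(Z,a)\in D^-\tW_2(X,t)$ satisfies $a+F(\|Z\|_q)=0$. If instead $(Z,a)\in D^+\tW_2(X,t)$ and $t>0$, concavity gives
$$
g(Y)\le\tW_2(X,t)+\langle Z,Y-X\rangle-at,\qquad Y\in L^p .
$$
Thus $Z\in K$ by (a). Taking $Y=0$, we find $\langle Z,X\rangle+at\le\tW_2(X,t)\le\langle Z,X\rangle-tF(\|Z\|_q)$, so $a+F(\|Z\|_q)\le0$. By Lemma \ref{LiftLem}$(i)$, $\cW_2$ is a viscosity solution.

Next let $(\xi,a)$ belong to $\partial^+\cW_1(\mu,t)$ or $\partial^-\cW_1(\mu,t)$, and let $\law X=\mu$. Then $a=-F(\lambda_3)$. By Lemma \ref{LiftLem}$(i)$ and (a) or (c), $\xi(X)$ is a minimizer for $g(X)$. If $\mu$ is not a Dirac mass, (b) gives $a+F(\|\xi\|_{L^q(\mu)})=0$. If $\mu$ is a Dirac mass, every element of $K$ is a minimizer, so $\partial^-\cW_1(\mu,t)$ is empty by (c). Moreover, the constant $\xi(X)\in K$ must equal $m$, and $a+F(|m|)=F(\lambda_1)-F(\lambda_3)\le0$. Hence $\cW_1$ is a viscosity solution as well.
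\end{ex}

\section{Superdifferentials}\label{DensitySec}
Passing from $Z$ to $\E[Z|X]$ in Lemma \ref{LiftLem} loses information. We now show that for continuous functions this information can be recovered at nearby points.

\begin{thm}\label{Density}
Let $\cW$ be continuous near $(\mu_0,t_0)$, let $\law X_0=\mu_0$, and let $(Z_0,a_0)\in D^+\tW(X_0,t_0)$. Then there are $X_n\to X_0$ in $L^p$, $t_n\to t_0$, and $(\xi_n,a_n)\in\partial^+\cW(\law X_n,t_n)$ such that $a_n\to a_0$ and
$$
\E\big[(\xi_n(X_n)-Z_0)1_A\big]\to0\quad\text{for every dyadic interval }A\subset\Omega .
$$
In particular, $\xi_n(X_n)\rightharpoonup Z_0$ in $L^q$ if this sequence is bounded.
\end{thm}

The idea is to divide the mass into finitely many species and to penalize the entropy of each one. The proportions of the species then become Lipschitz functions of position, so taking a conditional expectation does little harm. Entropy is also translation invariant, so it does not affect the average gradient of a species. Entropy penalization has been used for equations with a diffusion term in \cite{FK,DS,BL1}, and the exponential formula in step 3 is the usual one of entropic optimal transport \cite{L}.

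\begin{proof}
1. \emph{The penalization.} Subtracting an affine function of $t$, we may assume that $\cW(\mu_0,t_0)=0$ and $a_0=0$. Fix $\eps\in(0,1)$. It is enough to find a dyadic partition $\cD$ of mesh at most $\eps$, a point $(X,t)$, and $(\xi,a)\in\partial^+\cW(\law X,t)$ with
\begin{equation}\label{Goal}
\|X-X_0\|_p+|t-t_0|+|a|+\big\|\E[\xi(X)-Z_0\,|\,\cD]\big\|_q\le C(p)\,\eps .
\end{equation}
Choose $\rho\in(0,\eps)$ so that $\cW$ is bounded and continuous on
$$
N:=\{(\mu,t):\ W_p(\mu,\mu_0)\le3\rho,\ |t-t_0|\le\rho\},
$$
and so that
\begin{equation}\label{Touch}
\tW(X,t)\le\langle Z_0,X-X_0\rangle+\eps\rho\quad\text{if }\|X-X_0\|_p\le3\rho\text{ and }|t-t_0|\le\rho .
\end{equation}
Let $\cD=\{A_1,\dots,A_k\}$ consist of dyadic intervals of length $1/k\le\eps$. Put $\bar X:=\E[X_0|\cD]$ and $\bar Z:=\E[Z_0|\cD]$, and denote their values on $A_i$ by $x_i$ and $z_i$. We take $k$ so large that
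\begin{equation}\label{Fine}
\|\bar X-X_0\|_p\le\frac\rho2,\quad\|Z_0\|_q\|\bar X-X_0\|_p\le\eps\rho,\quad\|\bar Z-Z_0\|_q\le\eps,\quad\tW(\bar X,t_0)>-\eps\rho .
\end{equation}

Let $R>2\max|x_i|$, and choose $\chi\in C_c^\infty(\R^d;[0,1])$ with $\chi=1$ on $B_R(0)$ and $|\nabla\chi|\le1/R$. Put $g_i(y):=|y-\chi(y)x_i|^p$. For $|y|\ge R$, both $|y-\chi(y)x_i|$ and $|y-x_i|$ lie between $|y|/2$ and $3|y|/2$. Therefore, for all $y$,
\begin{equation}\label{gBounds}
g_i(y)\ge3^{-p}|y-x_i|^p,\qquad|\nabla g_i(y)|\le p\,3^p|y-x_i|^{p-1}.
\end{equation}
Define
$$
\kappa:=10\cdot3^p\eps\rho^{1-p},\qquad\varphi_i(y):=z_i\cdot(y-x_i)+\kappa g_i(y).
$$
Each $g_i-g_l$ is $C^1$ with compact support, so each $\varphi_i-\varphi_l$ is Lipschitz.

Let $\cK$ be the set of $k$-tuples $\bnu=(\nu_1,\dots,\nu_k)$ of probability measures on $\R^d$ with
$$
\frac1k\sum_i\int|y-x_i|^pd\nu_i\le\rho^p .
$$
This set is narrowly compact. We write $\bar\nu:=\frac1k\sum_i\nu_i$ and $S(\bnu):=\frac1k\sum_i\Ent(\nu_i)$. Here $\Ent(\nu)=\int f\log f\,dy$ if $\nu=f\,dy$, and $\Ent(\nu)=\infty$ if $\nu$ has no density. Since $p>1$, integrals of continuous functions of linear growth are narrowly continuous on $\cK$. Comparing $\Ent$ with the relative entropy with respect to a multiple of $e^{-|y|}dy$, we see that $S$ is narrowly lower semicontinuous on $\cK$, and that $S\ge-C_0$ there for some $C_0\ge0$.

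Let $\nu_i^0$ be the uniform distribution on a small ball centered at $x_i$. By \eqref{Fine} and the continuity of $\cW$, the radius can be chosen so that
$$
\bnu^0\in\cK,\qquad\cW(\bar\nu^0,t_0)>-\eps\rho,\qquad\frac1k\sum_i\int\varphi_i\,d\nu_i^0\le\eps\rho .
$$
Fix $\delta>0$ with $\delta(C_0+|S(\bnu^0)|)\le\eps\rho$. For $\tau>0$, define
$$
J(\bnu):=\frac1k\sum_i\int\varphi_i\,d\nu_i+\delta S(\bnu),\qquad\Psi_\tau(\mu):=\min_{\bnu\in\cK}\left\{\frac{W_p^p(\mu,\bar\nu)}{p\tau}+J(\bnu)\right\}.
$$
The minimum is attained by narrow lower semicontinuity. The function $\Psi_\tau$ is continuous, being a finite infimum of functions that are equi-Lipschitz on bounded sets. Finally, set
$$
f_\tau(\mu,t):=\cW(\mu,t)-\Psi_\tau(\mu)-\kappa|t-t_0|^p\quad\text{on }N,
$$
and $f_\tau:=-\infty$ off $N$. From now on only $\tau$ varies.

2. \emph{Almost maximal points.} The supremum $M(\tau):=\sup f_\tau$ is finite and nondecreasing in $\tau$, and $M(\tau)\ge f_\tau(\bar\nu^0,t_0)\ge-3\eps\rho$. Apply (V) to the lift of $-f_\tau$, and then use Lemma \ref{LiftLem}$(ii)$. This gives $(\mu,t)\in N$ and $(\xi',a')\in\partial^+f_\tau(\mu,t)$ with
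$$
f_\tau(\mu,t)>M(\tau)-\tau,\qquad\|\xi'\|_{L^q(\mu)}+|a'|<\tau .
$$
Let $\bnu$ be a minimizer for $\Psi_\tau(\mu)$, and put $\ell:=W_p(\mu,\bar\nu)$. Then $M(2\tau)\ge f_\tau(\mu,t)+\ell^p/(2p\tau)$. As $M$ has a finite limit at $0$,
\begin{equation}\label{SmallGap}
\frac{\ell^p}\tau\le2p\big(M(2\tau)-M(\tau)+\tau\big)\to0\quad\text{as }\tau\to0^+ .
\end{equation}
We may therefore assume that $\tau\le\eps\rho$, $\ell\le\rho/2$ and $\|Z_0\|_q\ell\le\eps\rho$.

Write $\nu_i=kw_i\bar\nu$, so that $w_i\ge0$ and $\sum_iw_i=1$. Choose $\pi\in\Gamma_0(\mu,\bar\nu)$, and construct $(X,Y)$ on $\Omega$ whose conditional law on $A_i$ is $kw_i(y)\,d\pi(x,y)$. Then $\law(X,Y)=\pi$, the conditional law of $Y$ on $A_i$ is $\nu_i$, and
\begin{equation}\label{Labels}
\E[1_{A_i}|X,Y]=w_i(Y).
\end{equation}
We have $\|X-Y\|_p=\ell$ and $\|Y-\bar X\|_p\le\rho$, whence $\|X-X_0\|_p\le2\rho$. By \eqref{Fine},
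$$
\langle Z_0,X-X_0\rangle-\langle\bar Z,Y-\bar X\rangle=\langle Z_0,X-Y\rangle+\langle Z_0,\bar X-X_0\rangle+\langle Z_0-\bar Z,Y-\bar X\rangle\le3\eps\rho .
$$
Combining this with \eqref{Touch}, \eqref{gBounds} and $\delta S\ge-\eps\rho$, we obtain
$$
-4\eps\rho<f_\tau(\mu,t)\le5\eps\rho-\kappa\big(3^{-p}\|Y-\bar X\|_p^p+|t-t_0|^p\big).
$$
The choice of $\kappa$ now gives $\|Y-\bar X\|_p<\rho$ and $|t-t_0|<\rho$. So the constraint defining $\cK$ is strict at $\bnu$, and $(\mu,t)$ is an interior point of $N$.

Put $P:=j(X-Y)/\tau$ and $\zeta(X):=\E[P|X]$. The function $W_p^p(\cdot,\bar\nu)/(p\tau)+J(\bnu)$ touches $\Psi_\tau$ from above at $\mu$. By \eqref{DistSuper} and the additivity of superdifferentials,
\begin{equation}\label{TheGradient}
(\xi,a):=\big(\xi'+\zeta,\ a'+p\kappa\,j(t-t_0)\big)\in\partial^+\cW(\mu,t),\qquad|a|\le\tau+10p\,3^p\eps .
\end{equation}

3. \emph{The weights $w_i$ are Lipschitz, uniformly in $\tau$.} For $c\in\R^k$, consider
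$$
\Lambda(c):=\int\log\Big(\sum_le^{c_l-\varphi_l/\delta}\Big)d\bar\nu-\frac1k\sum_lc_l .
$$
This function is unchanged when a constant is added to all the $c_l$, and $\Lambda(c)\ge\max_lc_l-\frac1k\sum_lc_l-C$. Hence it has a minimum point $c$. At this point, the functions
$$
w_i^*:=\frac{e^{c_i-\varphi_i/\delta}}{\sum_le^{c_l-\varphi_l/\delta}}
$$
satisfy $\int w_i^*d\bar\nu=1/k$.

Note that $\Ent(\bar\nu)$ is finite, since $\Ent(\bar\nu)\le S(\bnu)<\infty$ by convexity. Let $u_i\ge0$ satisfy $\sum_iu_i=1$ and $\int u_i\,d\bar\nu=1/k$. Then
\begin{align*}
J(ku_1\bar\nu,\dots,ku_k\bar\nu)&=\delta\Ent(\bar\nu)+\int\sum_iu_i\big(\varphi_i+\delta\log(ku_i)\big)d\bar\nu\\
&=\text{const}+\delta Q(u),\qquad Q(u):=\int\sum_iu_i\log\frac{u_i}{w_i^*}\,d\bar\nu ,
\end{align*}
where the constant does not depend on $u$. The functional $Q$ is convex and nonnegative, and it vanishes only at $w^*$. For small $\theta>0$, the weights $(1-\theta)w+\theta w^*$ define an element of $\cK$ with the same average $\bar\nu$. The minimality of $\bnu$ gives $Q(w)\le(1-\theta)Q(w)$, and $Q(w)$ is finite. Thus $w=w^*$ $\bar\nu$-almost everywhere, and we may take $w=w^*$ on all of $\R^d$. Since $\nabla w_i=\delta^{-1}w_i\sum_lw_l\nabla(\varphi_l-\varphi_i)$, each $w_i$ is Lipschitz with constant
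$$
L:=\delta^{-1}\max_{i,l}\operatorname{Lip}(\varphi_i-\varphi_l),
$$
which is independent of $\tau$.

4. \emph{The averages of $\xi(X)$.} Translate $\nu_i$ by a small $h\in\R^d$ and leave the other components of $\bnu$ fixed. The new tuple lies in $\cK$, it has the same value of $S$, and its average is the law of $Y+h1_{A_i}$. Consequently,
$$
h\mapsto\frac1{p\tau}\|X-Y-h1_{A_i}\|_p^p+\E[\varphi_i(Y+h)1_{A_i}]
$$
has a local minimum at $h=0$. Differentiating gives $\E[P1_{A_i}]=\E[(z_i+\kappa\nabla g_i(Y))1_{A_i}]$. In view of \eqref{gBounds},
\begin{equation}\label{PAverage}
\big\|\E[P|\cD]-\bar Z\big\|_q\le\kappa\,p\,3^p\|Y-\bar X\|_p^{p-1}\le10p\,9^p\eps .
\end{equation}
The variable $P-\zeta(X)$ is a function of $(X,Y)$, and its conditional expectation given $X$ is zero. So \eqref{Labels} and step 3 yield
\begin{align*}
\big|\E[(P-\zeta(X))1_{A_i}]\big|&=\big|\E[(P-\zeta(X))(w_i(Y)-w_i(X))]\big|\\
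&\le2L\|P\|_q\|X-Y\|_p=2L\,\frac{\ell^p}\tau .
\end{align*}
This tends to $0$ with $\tau$ by \eqref{SmallGap}. Together with \eqref{TheGradient} and \eqref{PAverage}, it gives \eqref{Goal} for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The ``if'' statements in $(i)$ and $(ii)$ follow from Lemma \ref{LiftLem}$(i)$.

$(i)$ We first show that \eqref{WLSC} implies
\begin{equation}\label{Jensen}
H(X,\E[Z|X],t)\le H(X,Z,t).
\end{equation}
Let $I_n(\omega):=\lfloor2^n\omega\rfloor$. Extend $\law(X,I_n)$ by a third coordinate whose conditional law given $(x,i)$ is the conditional law of $Z$ given $X=x$. Apply (R) with $\eps=1/(2n)$, which leaves the integer $I_n$ unchanged. We obtain $(X_n,Z_n)$ with the same law as $(X,Z)$, such that $X_n\to X$ and $\E[Z_n|I_n]=\E[\E[Z|X]\,|\,I_n]$. Thus $Z_n\rightharpoonup\E[Z|X]$, and \eqref{Jensen} follows.

Now let $\cW$ be a viscosity supersolution and $(Z,a)\in D^-\tW(X,t)$. By \eqref{Jensen} and Lemma \ref{LiftLem}$(ii)$ applied to $-\cW$, we have $a+H(X,Z,t)\ge a+H(X,\E[Z|X],t)\ge0$.

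$(ii)$ Let $\cW$ be a continuous viscosity subsolution and $(Z,a)\in D^+\tW(X,t)$. The sequences from Theorem \ref{Density} satisfy $a_n+H(X_n,\xi_n(X_n),t_n)\le0$. If $H$ is coercive, this inequality bounds $\xi_n(X_n)$ in $L^q$. If $\cW$ is locally Lipschitz, Lemma \ref{LiftLem}$(i)$ provides the bound. In either case $\xi_n(X_n)\rightharpoonup Z$, and \eqref{WLSC} gives $a+H(X,Z,t)\le0$.

$(iii)$ By $(i)$ and $(ii)$, we can double variables in $L^p$ as in \cite{CL}. We may assume that $T<\infty$. Suppose $\cW_1>\cW_2$ at some point. On $(L^p\times[0,T))^2$, let
$$
\Phi:=\tW_2(Y,s)-\tW_1(X,t)+\frac{\|X-Y\|_p^p+|t-s|^p}\tau+\frac\eta{T-t}+\frac\eta{T-s},
$$
and let $\Phi:=\infty$ elsewhere. For a small fixed $\eta>0$, there is $c>0$ with $\inf\Phi\le-2c$ for all $\tau>0$. If $L$ is a Lipschitz constant for both functions, then
$$
\tW_2(Y,s)-\tW_1(X,t)\ge-L(\|X-Y\|_p+|t-s|)-2Lt .
$$
So $\Phi$ is bounded below. Apply (V) with $\eps=\tau<c$. The resulting points have $\Phi<-c$. Hence $\|X-Y\|_p+|t-s|\to0$ as $\tau\to0$, and $t,s>0$ for small $\tau$. The small subgradient of $\Phi$ provides $(Z_1,a_1)\in D^+\tW_1(X,t)$ and $(Z_2,a_2)\in D^-\tW_2(Y,s)$ with
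$$
\|Z_1-Z_2\|_q\le2\tau,\qquad a_1-a_2\ge\frac{2\eta}{T^2}-2\tau,\qquad\|Z_1\|_q,\ \|Z_2\|_q\le L .
$$
Then $0\ge a_1-a_2+H(X,Z_1,t)-H(Y,Z_2,s)\ge2\eta/T^2-o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part $(i)$ is Example \ref{USCEx}. If $F$ is nondecreasing, then $H=F(\|Z\|_q)$ satisfies the hypotheses of Theorem \ref{thm2}$(iii)$, which gives uniqueness. The nonincreasing case follows on replacing $(\cW,F)$ by $(-\cW,-F)$. If $F$ is not monotone, Example \ref{FEx} gives two solutions.
\end{proof}

\section{Hamilton-Jacobi equations}\label{HJSec}
The Hamiltonian $\frac1q\|Z\|_q^q+\cV(\law X)$ is coercive and satisfies \eqref{WLSC}. By Theorem \ref{thm2}, we may therefore lift continuous subsolutions and lower semicontinuous supersolutions of \eqref{HJE}. Since $\cV$ is only continuous and $\cMp$ is not locally compact, we do not double variables. Instead, we derive the two halves of the dynamic programming principle from the equation.

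\begin{lem}\label{SubLem}
Let $\cW$ be a continuous viscosity subsolution of \eqref{HJE} on $\cMp\times(0,T)$. For $\mu,\nu\in\cMp$ and $0<s<t<T$, there is $\lambda\in\cMp$ with $W_p(\lambda,\mu)\le W_p(\nu,\mu)$ and
\begin{equation}\label{SubOpt}
\cW(\mu,t)\le\cW(\nu,s)+\frac{W_p(\mu,\nu)^p}{p(t-s)^{p-1}}-(t-s)\cV(\lambda).
\end{equation}
\end{lem}
\begin{proof}
Let $\law(X,Y)\in\Gamma_0(\mu,\nu)$, and fix $0<s'<s<t<t'<T$. Apply (M) with $u=(X,t)$ and $v=(Y,s)$ to the function that equals $-\tW$ on $L^p\times[s',t']$ and $\infty$ elsewhere. We obtain $(Z_n,a_n)\in D^+\tW(X_n,t_n)$, with $X_n$ converging to a point $X'$ of the segment $[X,Y]$, such that
$$
\tW(X,t)-\tW(Y,s)\le\liminf_{n\to\infty}\big(\langle Z_n,X-Y\rangle+a_n(t-s)\big).
$$
By Theorem \ref{thm2}$(ii)$, $a_n\le-\frac1q\|Z_n\|_q^q-\cV(\law X_n)$. Young's inequality now gives \eqref{SubOpt} with $\lambda=\law X'$.
\end{proof}

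The next proof is a variant of the multidirectional mean value argument of \cite{CLe}.

\begin{lem}\label{SuperLem}
Let $\cW$ be a lower semicontinuous viscosity supersolution of \eqref{HJE} on $\cMp\times(0,T)$. Let $(\mu,t)\in\cMp\times(0,T)$ and $\eps>0$. For every sufficiently small $h>0$, there is $\sigma\in AC_p([t-h,t],\cMp)$ with $\sigma(t)=\mu$ and
$$
\cW(\sigma(t-h),t-h)+\cA(\sigma)\le\cW(\mu,t)+4\eps h .
$$
\end{lem}
\begin{proof}
Let $\law X=\mu$ and $c:=\cV(\mu)+2\eps$. Choose $0<\rho<\min\{t,T-t\}$ so that
$$
|\cV(\nu)-\cV(\mu)|\le\eps\quad\text{and}\quad\cW(\nu,s)\ge\cW(\mu,t)-1
$$
whenever $W_p(\nu,\mu)\le\rho$ and $|s-t|\le\rho$. For $0<\eta<h<\rho/2$, write $\theta:=t+\eta-s$ and define
$$
f(Y,s):=\tW(Y,s)+\frac{\|Y-X\|_p^p}{p\theta^{p-1}}-c\theta+\frac{\eta^2}\theta
$$
if $\|Y-X\|_p\le\rho$ and $t-h\le s<t+\eta$. Set $f:=\infty$ elsewhere. Then $f$ is lower semicontinuous and bounded below, and $f(X,t)=\cW(\mu,t)-c\eta+\eta$. For all small $h$, uniformly in $\eta<h$, we have $f\ge f(X,t)+1$ wherever $\|Y-X\|_p=\rho$. Fix such an $h$.

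By (V), there is a minimizing sequence $(Y_n,s_n)$ at which $f$ has subgradients tending to $0$. For large $n$, $R_n:=\|Y_n-X\|_p<\rho$, and $\theta_n$ is bounded away from $0$. Suppose that $s_n>t-h$ along a subsequence. Along it, there are $(Z_n,a_n)\in D^-\tW(Y_n,s_n)$ with
$$
\|Z_n\|_q=\Big(\frac{R_n}{\theta_n}\Big)^{p-1}+o(1),\qquad a_n=-\frac1q\Big(\frac{R_n}{\theta_n}\Big)^p-c-\frac{\eta^2}{\theta_n^2}+o(1).
$$
Then $a_n+\frac1q\|Z_n\|_q^q+\cV(\law Y_n)\le-\eps+o(1)$, which contradicts Theorem \ref{thm2}$(i)$.

So $s_n=t-h$ for large $n$, and there is $Y$ with $f(Y,t-h)\le f(X,t)+\eta$. It satisfies $\|Y-X\|_p\le\rho$ and
$$
\tW(Y,t-h)+\frac{\|Y-X\|_p^p}{p(h+\eta)^{p-1}}\le\cW(\mu,t)+ch+2\eta .
$$
If $\eta$ is small enough in terms of $h$, $\rho$ and $\eps$, it follows that
$$
\tW(Y,t-h)+\frac{\|Y-X\|_p^p}{ph^{p-1}}\le\cW(\mu,t)+(\cV(\mu)+3\eps)h .
$$
Let $\sigma$ be the law of the constant speed segment from $Y$ to $X$ on $[t-h,t]$. Since $\cV(\sigma)\ge\cV(\mu)-\eps$, this path has the required property.
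\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
1. We begin with $(i)$. By Lemma \ref{LowerLem}, Example \ref{TimeEx} and Proposition \ref{ContProp}, only the viscosity inequalities remain. For these we adapt the argument of \cite{HK}. Let $0<t<T^*$, $\law X=\mu$ and $(\xi,a)\in\partial^+\cU(\mu,t)$. For $v\in L^p$, use the path $s\mapsto\law(X-(t-s)v)$ on $[t-h,t]$ in \eqref{DPP}. With Lemma \ref{LiftLem}$(i)$, this gives
$$
0\le-h\langle\xi(X),v\rangle-ah+\frac hp\|v\|_p^p-h\cV(\mu)+o(h).
$$
Divide by $h$, let $h\to0$, and choose $v=-|\xi(X)|^{q-2}\xi(X)$. We find $a+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)\le0$.

Next let $(\xi,a)\in\partial^-\cU(\mu,t)$. Choose $\sigma_h$ within $h^2$ of the infimum in \eqref{DPP}, with $s=t-h$. By Lemma \ref{EnergyLem}, $\sigma_h$ stays within $O(h^{1/q})$ of $\mu$. Writing $\ell:=W_p(\sigma_h(t-h),\mu)$, we have
\begin{align*}
h^2&\ge-\big(\|\xi\|_{L^q(\mu)}+o(1)\big)\ell-ah+\frac{\ell^p}{ph^{p-1}}-h\cV(\mu)-o(h)\\
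&\ge-h\left(a+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)+o(1)\right).
\end{align*}
This yields the supersolution inequality.

2. To prove $(ii)$, let $\sigma$ be admissible for $\cU(\mu,t)$, and let $0<s<t<T$. Apply Lemma \ref{SubLem} to consecutive points of the sequence $\big(\sigma(it/n),\,s+i(t-s)/n\big)$, $i=0,\dots,n$, and add the results. The measures $\lambda$ given by that lemma approach the corresponding points $\sigma(it/n)$ uniformly as $n\to\infty$. Since $\cV$ is continuous and $\sigma([0,t])$ is compact, we obtain
$$
\cW(\mu,t)\le\cW(\sigma(0),s)+\Big(\frac t{t-s}\Big)^{p-1}\int_0^t\frac1p\|\dot\sigma\|^pd\tau-\frac{t-s}t\int_0^t\cV(\sigma)\,d\tau .
$$
Letting $s\to0^+$ gives $\cW(\mu,t)\le\cG(\sigma(0))+\cA(\sigma)$. Hence $\cW\le\cU$.

3. For $(iii)$, set $\cW(\cdot,0):=\cG$, so that $\cW$ is lower semicontinuous on $\cMp\times[0,T)$. Fix $T'<T$, choose $C$ with $\cW\ge-C(1+r^p)$ on $\cMp\times[0,T']$, and let $h_0$ be as in Lemma \ref{EnergyLem}. Take $\mu\in\cMp$, $\eps>0$, and $0\le s_0<t\le T'$ with $t-s_0\le h_0$. Consider all paths $\sigma\in AC_p([s,t],\cMp)$, with $s\in[s_0,t]$ and $\sigma(t)=\mu$, that satisfy
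\begin{equation}\label{SuperOpt}
\cW(\sigma(s),s)+\cA(\sigma)\le\cW(\mu,t)+4\eps(t-s).
\end{equation}
Order them by extension. The trivial path, with $s=t$, is one of them.

By Lemma \ref{EnergyLem}, $\int\|\dot\sigma\|^p$ is bounded over all these paths. If a chain has no largest element, its union is defined on some interval $(s,t]$. By the bound just noted and the completeness of $\cMp$, this union extends to an element of $AC_p([s,t],\cMp)$. The extension satisfies \eqref{SuperOpt}, because $\cW$ is lower semicontinuous. Zorn's lemma now provides a maximal path. It must start at time $s_0$, for otherwise Lemma \ref{SuperLem} would extend it.

Starting from any $(\mu,t)$ with $t\le T'$, we repeat this construction finitely many times until we reach time $0$. The result is a path $\sigma$ that is admissible for $\cU(\mu,t)$ and satisfies $\cG(\sigma(0))+\cA(\sigma)\le\cW(\mu,t)+4\eps t$. As $\eps$ and $T'$ were arbitrary, $\cU\le\cW$.

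4. Finally, let $\cW$ be as in $(iv)$. We already know from $(ii)$ that $\cW\le\cU$, and we check the hypotheses of $(iii)$. Letting $(\nu,s)\to(\mu,0^+)$ in \eqref{SubOpt} gives
$$
\liminf_{(\nu,s)\to(\mu,0^+)}\cW(\nu,s)\ge\cW(\mu,t)+t\cV(\mu),
$$
and the right side tends to $\cG(\mu)$ as $t\to0^+$. If $\cV\ge-C(1+r^p)$ with $C\ge0$, fix $T'<t<T$ and use \eqref{SubOpt} with $\mu=\varrho$. For $\nu\in\cMp$ and $0<s\le T'$, this gives
$$
\cW(\nu,s)\ge\cW(\varrho,t)-\frac{r(\nu)^p}{p(t-T')^{p-1}}-Ct\big(1+r(\nu)^p\big).
$$
So $\cW$ is $p$-bounded below under either hypothesis. (For the Hopf-Lax equation in $\R^d$, uniqueness without growth conditions is due to Str\"omberg \cite{S}.) By $(iii)$, $\cW=\cU$ on $\cMp\times(0,T)$. In particular, $\cU$ is $p$-bounded below there, and $T\le T^*$.
\end{proof}

\end{document}
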